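# Root-finding in orders: NP-completeness from a single reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a monic polynomial $f\in\mathbb Z[X]$, and consider the problem of deciding whether a given order contains a zero of $f$. Spelier showed that this problem is NP-complete for almost all $f$, and determined its complexity for every $f$ of degree at most $3$. We derive both results from one direct reduction from one-in-three satisfiability. The proof needs no classification of group-theoretic problems, no integral points on elliptic curves and no computer. It also gives a criterion in every degree: if $f$ is irreducible of degree $n\ge2$ and its discriminant does not divide $(n!)^n$, then the problem is NP-complete.

## 1. Introduction

In this paper we give a short proof of the results of Spelier [Spe21a] on zeroes of polynomials in orders. By an *order* we mean a commutative ring $A$ that is free of finite rank over $\mathbb Z$. It is presented to an algorithm by its multiplication table on a $\mathbb Z$-basis. We write $\Delta(f)$ for the discriminant of a polynomial $f$, and call $f$ *separable* if its complex zeroes are all simple.

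**Definition 1.** For a fixed $f\in\mathbb Z[X]$, the problem $\Pi_f$ takes an order $A$ and asks whether $f(x)=0$ for some $x\in A$.

The following upper bound is from [Spe21a].

**Theorem 2** (Theorem 3.1). *If $f$ is separable, then $\Pi_f\in\mathcal{NP}$.*

Our main tool is a new lower bound, which makes no assumption on the Galois group of $f$.

**Theorem 3** (Theorem 4.3, Corollary 4.4). *Let $f\in\mathbb Z[X]$ be monic irreducible of degree $n\ge2$. If $f''$ is not in the ideal $(f,f')$ of $\mathbb Z[X]$, then $\Pi_f$ is NP-complete. This applies whenever $\Delta(f)\nmid(n!)^n$.*

The next three theorems are the main results of [Spe21a]. The hardness statements in the first two follow at once from Theorem 3. For the third, only the cases $|\Delta(f)|=27$ and $|\Delta(f)|=108$ remain, and each takes a few lines.

**Theorem 4** (Theorem 4.5). *In each degree $n\ge2$, the problem $\Pi_f$ is NP-complete with probability $1$ for monic $f\in\mathbb Z[X]$.*

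**Theorem 5** (Theorem 4.6). *Let $f\in\mathbb Z[X]$ be monic of degree $2$. If $f$ is reducible or $\Delta(f)=-4$, then $\Pi_f\in\mathcal P$. In every other case $\Pi_f$ is NP-complete.*

**Theorem 6** (Theorem 4.7). *Let $f\in\mathbb Z[X]$ be monic of degree $3$. If $f$ is reducible, then $\Pi_f\in\mathcal P$. If $f$ is irreducible, then $\Pi_f$ is NP-complete.*

Spelier conjectures that $\Pi_f$ is in $\mathcal P$ or NP-complete for every separable $f$. We do not settle this. The remaining headline result of [Spe21a] is independent of the ones above, and we include a condensed proof for completeness.

**Theorem 7** (Theorem 5.1). *Hilbert's Tenth Problem over $\mathbb Q(i)$ reduces to $\Pi_{(X^2+1)^2}$. So if the former is undecidable, the latter is too.*

### 1.1. Overview of the paper

The proof in [Spe21a] rests on the classification in [Spe21b] of a family of problems about finite abelian groups. It uses a series of reductions, chosen according to the Galois group of $f$ and the factorisation of $f$ modulo primes. The cubics of discriminant $\pm3^k$ are then listed by a computer calculation of the $S$-integral points on twelve elliptic curves. Three polynomials survive, and each receives a reduction of its own.

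We work modulo the difference $\delta=\beta-\alpha$ of two zeroes of $f$, instead of modulo a prime. An element $\alpha+\delta w$ is a zero of $f$ for $w=0$ and for $w=1$, so we treat $w$ as a Boolean variable. Linear conditions on such variables modulo $\delta$ define subrings, and if $2\neq0$ the condition $w_j+w_k+w_l=1$ says that exactly one of three variables is true. The only danger comes from other zeroes of $f$. Taylor's formula controls these, since it shows that each zero $\alpha+\delta w$ satisfies
$$\tfrac12f''(\alpha)\,w(w-1)\equiv0 \pmod\delta .$$

Section 2 recalls the problem we reduce from, and Section 3 contains the upper bounds. Section 4 gives the reduction and proves Theorems 3–6. Section 5 proves Theorem 7.

Apart from integer linear algebra, we quote four results: the NP-completeness of one-in-three satisfiability, Minkowski's discriminant bound, the rarity of reducible polynomials, and an algorithm of Lenstra and Silverberg. The last is used only to show $\Pi_{X^2+1}\in\mathcal P$.

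### 1.2. Acknowledgements

Several ideas are taken from [Spe21a, Section 4]. These are cutting out a suborder of a product by linear conditions on a square-zero ideal, adding a coordinate $\mathbb Z[\alpha]$, and adjoining a second zero formally (our ring $C$ is called $A_2$ there). Normalising a zero by an automorphism occurs in [Spe21a, Section 6], and is a standard device in constraint satisfaction. The proof of Proposition 3.3 is Spelier's, and Section 5 is a shortened form of Spelier's argument. The Newton iteration in Theorem 3.1 is Chevalley's classical method for the Jordan decomposition.

## 2. A Boolean NP-complete problem

We recall one definition and one theorem.

**Definition 2.1.** An instance of *one-in-three satisfiability* is a list of triples $(j,k,l)$ of elements of a set $\{1,\dots,t\}$. The question is whether some $w\in\{0,1\}^t$ satisfies $w_j+w_k+w_l=1$ for every listed triple.

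**Theorem 2.2** ([Sch78]; see also [GJ79, problem LO4]). *One-in-three satisfiability is NP-complete.*

## 3. Upper bounds for $\Pi_f$

In this section we prove membership of $\mathcal{NP}$ and collect the polynomial-time cases.

**Theorem 3.1.** *If $f\in\mathbb Z[X]$ is separable, then $\Pi_f\in\mathcal{NP}$.*

*Proof.* Let $A$ have basis $e_1,\dots,e_r$ with $r\geq1$, and let $\ell$ be the length of the input. It suffices to show that every zero $x\in A$ of $f$ has size polynomial in $\ell$, since $x$ is then a certificate.

Multiplication by $x$ commutes with multiplication by $e_j$, and its eigenvalues are zeroes of the fixed polynomial $f$. Hence the integers $\operatorname{Tr}(xe_j)$ have polynomial size. By Cramer's rule, the solvable linear system
$$\operatorname{Tr}(ye_j)=\operatorname{Tr}(xe_j)\qquad(1\le j\le r)$$
has a solution $y\in A\otimes\mathbb Q$ of polynomial size. All positive powers of $y-x$ have trace $0$, so $(y-x)^r=0$.

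Fix $u\in\mathbb Q[X]$ with $uf'\equiv1\bmod f$, and put $N=X-uf$. Then $N(x)=x$ and $N'(x)=0$, so $N(z)-x$ is a multiple of $(z-x)^2$ for every $z\in A\otimes\mathbb Q$. Therefore $\lceil\log_2r\rceil$ applications of $N$ take $y$ to $x$. Write coordinates over a common denominator. One application of $N$ turns $b$-bit numerators and denominator into ones of at most $\gamma b+\ell^{O(1)}$ bits, where $\gamma\geq2$ depends only on $f$. As $\gamma^{\lceil\log_2r\rceil}$ is polynomially bounded in $r$, the size of $x$ is polynomial in $\ell$. ∎

**Theorem 3.2** ([LS17, Theorems 1.2 and 1.3]). *Given an order $A$, one can compute generators of its group $\mu(A)$ of roots of unity in polynomial time. One can also decide in polynomial time whether a given element lies in the subgroup generated by given elements of $\mu(A)$.*

**Proposition 3.3.** *Let $f\in\mathbb Z[X]$ be monic of degree $2$ or $3$. If $f$ is reducible, or quadratic with $\Delta(f)=-4$, then $\Pi_f\in\mathcal P$.*

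*Proof.* A reducible $f$ has a zero in $\mathbb Z$, so the answer is always yes. In the other case $f=(X+k)^2+1$ with $k\in\mathbb Z$, and the question is whether $-1$ is a square in $\mu(A)$. By Theorem 3.2 we can compute generators of $\mu(A)$ and test whether $-1$ is in the subgroup generated by their squares. ∎

## 4. The reduction and NP-completeness

Until Theorem 4.5, let $f\in\mathbb Z[X]$ be monic irreducible of degree $n\ge2$. Put $R=\mathbb Z[X]/(f)=\mathbb Z[\alpha]$ and
$$B=R/f'(\alpha)R=\mathbb Z[X]/(f,f').$$
Since $f'(\alpha)$ has norm $\pm\Delta(f)$, the ring $B$ has exactly $|\Delta(f)|$ elements. In $R[T]$ we write
$$f(\alpha+T)=T\,F(T),\qquad F(T)=f'(\alpha)+cT+\cdots,$$
where $F$ is monic of degree $n-1$ and $2c=f''(\alpha)$.

Let $C=R[T]/(F)$, and let $\delta\in C$ be the class of $T$. Then $C$ is an order containing $R$, the element $\beta=\alpha+\delta$ is a zero of $f$, and $C/\delta C=B$. Multiplication by $\delta$ on $C$ has finite cokernel, so it is injective.

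**Definition 4.1.** We put $W=\{w\in C\mid f(\alpha+\delta w)=0\}$.

Note that $0,1\in W$. All our NP-hardness results come from the next proposition.

**Proposition 4.2.** *Let $\psi\colon C\to L$ be a homomorphism to a finite ring in which $2\ne0$. If $\psi(\delta)=0$ and $\psi(W)=\{0,1\}$, then $\Pi_f$ is NP-complete.*

*Proof.* By Theorems 2.2 and 3.1, it suffices to reduce one-in-three satisfiability to $\Pi_f$.

The homomorphism $R\to C$ with $\alpha\mapsto\beta$ agrees with the inclusion modulo $\delta$. So it has the form $a\mapsto a+\delta\,\partial a$ for a unique additive map $\partial\colon R\to C$, and we have $\partial1=0$ and $\partial\alpha=1$. The identity
$$(a+\delta w)(b+\delta v)=ab+\delta\,(av+bw+\delta wv)\tag{1}$$
shows that $\psi(\partial(ab))=\psi(a\,\partial b+b\,\partial a)$.

Given a list of triples in $\{1,\dots,t\}$, let $A\subset R\times C^t$ consist of the elements
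$$(a,\ a+\delta w_1,\ \dots,\ a+\delta w_t),\qquad a\in R,\quad w_1,\dots,w_t\in C,$$
such that
$$\psi(w_j+w_k+w_l)=\psi(\partial a)\quad\text{for every listed triple }(j,k,l).\tag{2}$$
This is an additive group containing $1$. It is closed under multiplication by (1) and the product rule for $\psi\circ\partial$, so it is an order. The data $R,C,L,\psi$ are fixed, and (2) is a system of linear congruences in the coordinates of $a,w_1,\dots,w_t$. Hence a basis of $A$ and its multiplication table can be computed in polynomial time by integer linear algebra [Len08, §14].

If $w\in\{0,1\}^t$ solves the instance, then $(\alpha,\alpha+\delta w_1,\dots,\alpha+\delta w_t)$ lies in $A$. Each of its coordinates is $\alpha$ or $\beta$, so it is a zero of $f$.

Conversely, let $x\in A$ be a zero of $f$, with first coordinate $a$. We first arrange that $a=\alpha$. The endomorphism $\sigma$ of $R$ with $\sigma(\alpha)=a$ extends to an automorphism of the number field $\mathbb Q(\alpha)$. So it has finite order, and is an automorphism of $R$. Write $\sigma^{-1}(\alpha)=g(\alpha)$ with $g\in\mathbb Z[X]$. Then $g(a)=\alpha$, and $f$ divides $f\circ g$ in $\mathbb Z[X]$. Thus $g(x)\in A$ is a zero of $f$ with first coordinate $\alpha$, and we replace $x$ by it.

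Now $x=(\alpha,\alpha+\delta w_1,\dots,\alpha+\delta w_t)$ with all $w_j\in W$. Choose integers $\varepsilon_j\in\{0,1\}$ with $\psi(w_j)=\varepsilon_j$ in $L$. For every listed triple, the integer
$$\varepsilon_j+\varepsilon_k+\varepsilon_l-1\in\{-1,0,1,2\}$$
vanishes in $L$ by (2). Since $2\ne0$ in $L$, this integer is $0$. So $\varepsilon$ solves the instance. ∎

**Theorem 4.3.** *The problem $\Pi_f$ is NP-complete in each of the following cases:*

(a) *$f''\notin(f,f')$, that is, $2c\ne0$ in $B$;*

(b) *$C$ is a domain, and both $2$ and $c$ are non-zero in $B$.*

*Proof.* Write $F(T)=(T-\delta)h(T)$ in $C[T]$. Comparing coefficients of $T$ gives $h(0)\equiv c\bmod\delta$. For $w\in W$ we have $0=f(\alpha+\delta w)=\delta^2w(w-1)h(\delta w)$. Cancelling $\delta^2$, we obtain
$$w(w-1)\,h(\delta w)=0,\qquad h(\delta w)\equiv c\bmod\delta.\tag{3}$$

(a) Let $I$ be the annihilator of $c$ in $B$. By (3), every $w\in W$ becomes idempotent in $B/I$. The finite ring $B/I$ is a product of local rings. Since $2\notin I$, we have $2\ne0$ in one of the factors $L$. The only idempotents of a local ring are $0$ and $1$, so Proposition 4.2 applies to $C\to B\to L$.

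(b) As $c\ne0$ in $B$, we have $h(\delta w)\ne0$. Since $C$ is a domain, (3) gives $W=\{0,1\}$. So Proposition 4.2 applies to $C\to B$. ∎

**Corollary 4.4.** *Either Theorem 4.3(a) applies, or the ideal $(f,f')$ is closed under differentiation. In the second case $n!=0$ in $B$, and $\Delta(f)\mid(n!)^n$.*

*Proof.* If $f''\in(f,f')$, then the ideal contains the derivatives of both its generators, so it is closed under differentiation by the product rule. It then contains $f^{(n)}=n!$. Hence $B$ is a quotient of $R/n!R$, which has $(n!)^n$ elements. ∎

We say that a property holds *with probability $1$* in degree $n$ if, among the monic polynomials of degree $n$ with integer coefficients in $[-H,H]$, the proportion having it tends to $1$ as $H\to\infty$.

**Theorem 4.5.** *In each degree $n\ge2$, the problem $\Pi_f$ is NP-complete with probability $1$.*

*Proof.* It is classical that $f$ is irreducible with probability $1$ [vdW36]. We have $\Delta(f)=\pm n^n\prod_\xi f(\xi)$, where $\xi$ runs over the zeroes of $f'$ with multiplicity. So once the other coefficients are fixed, $\Delta(f)$ is a polynomial of degree $n-1\geq1$ in the constant coefficient. The number of constant coefficients with $|\Delta(f)|\le(n!)^n$ is therefore bounded in terms of $n$. Thus $|\Delta(f)|>(n!)^n$ with probability $1$, and Corollary 4.4 finishes the proof. ∎

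### 4.1. The quadratic case

**Theorem 4.6.** *Let $f\in\mathbb Z[X]$ be monic of degree $2$. If $f$ is reducible or $\Delta(f)=-4$, then $\Pi_f\in\mathcal P$. In every other case $\Pi_f$ is NP-complete.*

*Proof.* The first claim is Proposition 3.3. If $f$ is irreducible, then $\Delta(f)$ is a non-square congruent to $0$ or $1$ modulo $4$. The only such divisor of $(2!)^2=4$ is $-4$, so Corollary 4.4 gives the second claim. ∎

### 4.2. The cubic case

Minkowski's bound says that the discriminant of a cubic field has absolute value at least $(\pi/4)^2(3^3/3!)^2>12$. Hence $|\Delta(f)|>12$ for every monic irreducible cubic $f\in\mathbb Z[X]$.

**Theorem 4.7.** *Let $f\in\mathbb Z[X]$ be monic of degree $3$. If $f$ is reducible, then $\Pi_f\in\mathcal P$. If $f$ is irreducible, then $\Pi_f$ is NP-complete.*

*Proof.* The first claim is Proposition 3.3, so let $f$ be irreducible. By Corollary 4.4 we may assume that $(f,f')$ is closed under differentiation and that $6=0$ in $B$. Then
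$$B\cong\mathbb F_2[X]/(g_2)\times\mathbb F_3[X]/(g_3),$$
where $g_p$ is the monic gcd of $f$ and $f'$ modulo $p$. The ideal $(g_p)$ is again closed under differentiation. This forces $g_p'=0$, so $p\mid\deg g_p$. Hence $\deg g_2\in\{0,2\}$ and $\deg g_3\in\{0,3\}$, and
$$|\Delta(f)|=|B|\in\{1,4,27,108\}.$$
Minkowski's bound excludes $1$ and $4$.

Suppose $|\Delta(f)|=27$. Then $g_3=f\bmod3$, so $f'\equiv0\bmod3$. After an integer translation we have $f=X^3+3aX+b$ with $a,b\in\mathbb Z$, and $\Delta(f)=-27(4a^3+b^2)$. So $4a^3+b^2=\pm1$. Reducing modulo $4$ shows that $b=2m+1$ is odd and that the sign is $+$. Hence $m(m+1)=(-a)^3$. The coprime integers $m$ and $m+1$ are then both cubes, so $m\in\{-1,0\}$. This gives $f=X^3\pm1$, contradicting irreducibility.

So $|\Delta(f)|=108$, and we check the conditions of Theorem 4.3(b). As $\Delta(f)$ is not a square, $f$ has Galois group $S_3$. Therefore the quadratic $F$ is irreducible over $\mathbb Q(\alpha)$, and $C$ is a domain. We have $2\ne0$ in $B$ because $3$ divides $|B|$. Finally, $c\in3\alpha+\mathbb Z$ is non-zero in $\mathbb F_2[X]/(g_2)$ because $\deg g_2=2$. Hence $\Pi_f$ is NP-complete. ∎

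*Remark 4.8.* The three cubics treated individually in [Spe21a, Section 6] are $X^3-3$, $X^3-3X+1$ and $X^3-9X+9$. Their discriminants $-243$, $81$ and $729$ do not divide $(3!)^3=216$, so Corollary 4.4 already covers them. The last case of the proof above does occur, for instance for $X^3-2$.

## 5. Undecidability

This section does not use the previous ones.

**Theorem 5.1.** *Deciding whether a finite system of polynomial equations over $\mathbb Q(i)$ has a solution in $\mathbb Q(i)$ reduces to $\Pi_{(X^2+1)^2}$.*

*Proof.* By introducing variables for products, we may assume that all equations have degree at most $2$. Clear denominators and homogenise with a variable $Y_0$. This gives quadratic forms over $\mathbb Z[i]$, and the system is solvable exactly when they have a common zero over $\mathbb Z[i]$ with $Y_0\ne0$.

Add variables $U,V,Z$ and the form $Y_0Z-U^2-7V^2$, and collect all the forms in a map $q\colon\mathbb Z[i]^s\to\mathbb Z[i]^m$. We claim that the system is solvable exactly when $q$ has a zero with $V\equiv1\bmod2$. Such a zero has $Y_0\ne0$, because $-7$ is not a square in $\mathbb Q(i)$. Conversely, let $Y_0\neq0$ have norm $2^kd$ with $d$ odd. As $-7\equiv1\bmod8$, there is an integer $u$ with $2^k\mid u^2+7$. For $U=du$ and $V=d$ we get $Y_0\mid U^2+7V^2$, which supplies $Z$.

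Make $E=\mathbb Z[i]\oplus\mathbb Z[i]^s\oplus\mathbb Z[i]^m$ a commutative graded $\mathbb Z[i]$-algebra, with summands in degrees $0,1,2$. The product of $y$ and $y'$ of degree $1$ is $q(y+y')-q(y)-q(y')$, and products of degree above $2$ vanish. Let $A$ consist of the elements $a+y+z\in E$ for which the $V$-coordinate of $y$ is congruent to $\operatorname{Im}a$ modulo $2$. Since
$$\operatorname{Im}(aa')\equiv a\operatorname{Im}a'+a'\operatorname{Im}a\pmod{2\mathbb Z[i]},$$
the set $A$ is a subring, and hence an order.

If $x=a+y+z$ is a zero of $(X^2+1)^2$, then $a=\pm i$. For $a=\pm i$ we have $(x^2+1)^2=(2ay)^2=-8q(y)$. So $A$ contains a zero of $(X^2+1)^2$ exactly when $q$ has a zero with $V\equiv1\bmod2$. ∎
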